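\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal stability of polydisc slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constants in both of the dimension-free stability estimates for polydisc slicing due to Glover, Tkocz and Wyczesany. We also determine, for every prescribed distance from the maximising direction, the exact supremum of the volume of hyperplane sections. It is approached by two equal weights and a Gaussian remainder. The main tool is a convex order comparison with the exponential law.
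\end{abstract}

\maketitle

\section{Introduction}

Ball \cite{Ba} proved that the largest hyperplane section of a cube is orthogonal to
\[
a^*=\frac{e_1+e_2}{\sqrt2}.
\]
Stability versions of his theorem were obtained in \cite{CNT,ENT,MR}; see \cite{NT} for a survey. This paper concerns the complex counterpart. Let $\D^n\subset\C^n$ be the unit polydisc and, for a unit vector $a$, let
\[
A_n(a)=\pi^{1-n}\vol_{2n-2}(\D^n\cap a^\perp).
\]
By symmetry we may and always will assume that $a\in\R^n$ and $a_1\ge\dots\ge a_n\ge0$. Oleszkiewicz and Pe\l czy\'nski \cite{OP} showed that $1\le A_n\le2$. The value $1$ is attained at $e_1$. The value $2$ is attained at $a^*$, and is also approached along the main diagonals as $n\to\infty$. Glover, Tkocz and Wyczesany \cite{GTW} proved the refinement
\begin{equation}\label{eq:GTW}
1+\frac18|a-e_1|^2\le A_n(a)\le 2-\min\Big\{10^{-40}|a-a^*|,\ \frac1{76}\sum_{j=1}^na_j^4\Big\},
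\end{equation}
where $|\cdot|$ is the Euclidean norm.

To our knowledge, these are the best constants in print. Brazitikos, Rapaport and Tkocz \cite{BRT} use them to prove stability of the planar min-entropy power inequality. Tang and Tkocz \cite{TT} recently gave a short proof of Ball's theorem, and announced a companion paper covering the polydisc and stability with better numerical constants. For Szarek's inequality, the analogous best constant has just been found by Xie \cite{Xie}.

We give the optimal form of \eqref{eq:GTW}. Let $I_\nu$ be the modified Bessel function. For $0<m<1$, put
\begin{equation}\label{eq:defD}
\cD(m)=\frac2\lambda\int_0^\lambda e^{-z}I_2(z)\,\dd z,\qquad \lambda=\lambda(m)=\frac{2m}{1-m},
\end{equation}
and let $\cD(0)=\cD(1)=0$. Write $\delta_m=\sqrt{2-2\sqrt m}$. Let $m_*=0.86496\ldots$ be the solution of $\delta_m=m^2/2$, and set
\[
\kappa=\frac{\cD(m_*)}{\delta_{m_*}}=0.5295\ldots
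\]

\begin{theorem}\label{thm:const}
Let $n\ge2$ and let $a\in\R^n$ be a unit vector with $a_1\ge\dots\ge a_n\ge0$. Then
\begin{equation}\label{eq:low}
A_n(a)\ge\frac{2}{1+a_1^2}\ge1+\frac12|a-e_1|^2
\end{equation}
and
\begin{equation}\label{eq:up}
A_n(a)\le2-\min\Big\{\kappa|a-a^*|,\ \kappa\sum_{j=1}^na_j^4\Big\}.
\end{equation}
Neither the constant $\frac12$, nor either of the two occurrences of $\kappa$, can be replaced by a larger constant independent of $n$.
\end{theorem}

The second theorem gives the exact modulus of stability at every distance from $a^*$. Note that $|a-a^*|^2=2-\sqrt2(a_1+a_2)$.

\begin{theorem}\label{thm:prof}
Under the same assumptions,
\begin{equation}\label{eq:prof}
A_n(a)\le2-\cD\Big(\frac{(a_1+a_2)^2}2\Big).
\end{equation}
For every $\delta\in[0,\sqrt2)$, the supremum of $A_n(a)$ over all $n$ and all such $a$ with $|a-a^*|=\delta$ equals $2-\cD\big((1-\delta^2/2)^2\big)$.
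\end{theorem}

\begin{remark}
Both upper bounds are asymptotically attained at the vectors
\begin{equation}\label{eq:extr}
\Big(\sqrt{\tfrac m2},\sqrt{\tfrac m2},\sqrt{\tfrac{1-m}{n-2}},\dots,\sqrt{\tfrac{1-m}{n-2}}\Big),\qquad n\to\infty,
\end{equation}
with $m$ arbitrary in \eqref{eq:prof} and $m=m_*$ in \eqref{eq:up}. This family joins the Gaussian extremiser ($m\to0$) to $a^*$ ($m=1$), which is why $\cD$ vanishes at both ends.
\end{remark}

\begin{remark}
By Lemma \ref{lm:D}(b) below, $\cD(m)\sim\frac2{\sqrt\pi}\delta_m$ as $m\to1$. Hence the best constant in front of $|a-a^*|$ in a shrinking neighbourhood of $a^*$ is $2/\sqrt\pi$.
\end{remark}

\begin{remark}
Optimality is meant in the dimension-free sense. We do not determine the exact lower envelope of $A_n$ for given $|a-e_1|$, nor the exact upper envelope for given $\sum a_j^4$.
\end{remark}

\section{A sketch of our approach}

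We start from an exact formula for $2-A_n(a)$, which gives the lower bound at once. For the upper bounds we keep the two largest weights and compare the rest with a Gaussian.

\begin{enumerate}[(a)]
\item We write $A_n(a)=\E g(T)$, where the function $g$ depends on $a_1,a_2$ and the random variable $T$ depends on the other weights. The exact formula shows that $T$ is dominated in convex order by an exponential variable.
\item If $a_1=a_2$, then $g$ is convex, and \eqref{eq:prof} follows immediately.
\item If $a_1>a_2$, then $g$ is concave on a short interval. The resulting loss is smaller than the gain from the imbalance between $a_1$ and $a_2$.
\item The term $\sum a_j^4$ is recovered from lower bounds on $g''$.
\item When the weights are spread out, we use the Fourier integral instead, and when $a_1$ is large, the bound $A_n(a)\le a_1^{-2}$ suffices.
\end{enumerate}

The exact formula is a four-dimensional, logarithmic version of the ``bridge'' of Tang and Tkocz, with the remainder retained. See \cite[Section 5.1]{TT}, where the bridge is related to an identity of Bara\'nski, Murawski, Nayar and Oleszkiewicz. Conditioning on the two largest weights follows \cite{CNT,GTW}. The decoupling of Fourier integrals in (e) goes back to Haagerup \cite{Haa}, and a similar splitting at the first zero appears in \cite{Xie}. The numerical input consists of values of Bessel functions at a few points, for which we refer to \cite[Chapter 9]{AS}.

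\section{Ancillary results and tools}

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $S^3\subset\R^4$. We use two known facts (see \cite{Brz} and \cite[Section 3.1]{GTW}): for a unit vector $a$, for $w\in\R^4$ and for $b>0$,
\begin{equation}\label{eq:newton}
A_n(a)=\E\Big|\sum_ja_j\xi_j\Big|^{-2},\qquad \E|w+b\xi_1|^{-2}=\min\{|w|^{-2},b^{-2}\}.
\end{equation}
The function $A_n$ is continuous and is unchanged by appending zero coordinates. So in proving the inequalities we may assume that $n\ge3$ and $a_n>0$. We write $A=A_n(a)$ and
\begin{gather*}
x_j=a_j^2,\qquad m=x_1+x_2,\qquad \sigma^2=1-m,\qquad \lambda=\lambda(m),\\
q=\sum_{j\ge1}x_j^2,\qquad q_2=\sum_{j\ge3}x_j^2,\qquad q_3=\sum_{j\ge3}x_j^3.
\end{gather*}
The imbalance of the two largest weights is measured by the angle $\omega\in[0,\pi/2)$ with
\[
y=\sin\omega=\frac{x_1-x_2}m,\qquad c=\cos\omega=\frac{2a_1a_2}m .
\]
Finally, let $R=\frac12(a_1+a_2)^2$. Then
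\[
R=\tfrac12m(1+c)\le m,\qquad |a-a^*|=\delta_R,\qquad q=\tfrac12m^2(1+y^2)+q_2 .
\]
By \eqref{eq:newton}, we always have $A\le1/x_1$.

\subsection{A formula for the deficit}

\begin{lemma}\label{lm:id}
Let $b_1,\dots,b_k>0$, $S=\sum b_j\xi_j$, $S_j=S-b_j\xi_j$ and $d_j=\E(1-|S_j|^2/b_j^2)_+$. Then
\[
\Big(\sum_jb_j^2\Big)\E|S|^{-2}+\sum_jd_j=2,\qquad\sum_j\frac{d_j}{b_j^2}\le\E|S|^{-2}.
\]
\end{lemma}

\begin{proof}
We have $2|S|^2=\sum_j2\langle b_j\xi_j,S\rangle=\sum_j(|S|^2+b_j^2-|S_j|^2)$. Divide by $|S|^2$ and take expectations, conditioning on $S_j$ in the $j$th term. With $M_j=\max\{b_j^2,|S_j|^2\}$, formula \eqref{eq:newton} gives
\[
2=\sum_j\E\Big(\frac{b_j^2}{M_j}+1-\frac{|S_j|^2}{M_j}\Big)=\sum_j\big(b_j^2\,\E|S|^{-2}+d_j\big).
\]
The inequality is clear for $k\le2$. For $k\ge3$, the variables $|S_j|$ have no atoms. Thus $\E|S|^{-2}=\E M_j^{-1}$ has the continuous partial derivative $-b_j^{-4}\p{|S_j|<b_j}$ in the variable $b_j^2$. It is homogeneous of degree $-1$ in these variables, so Euler's identity gives $\E|S|^{-2}=\sum_jb_j^{-2}\p{|S_j|<b_j}\ge\sum_jd_j/b_j^2$.
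\end{proof}

\subsection{Convex order}

Let $Y=\sum_{j\ge3}a_j\xi_j$ and $T=U|Y|^2$, where $U$ is independent and uniform on $[0,1]$. Let $T_0$ be exponential with mean $\E T=\sigma^2/2$, and put
\[
\Delta(t)=\E(t-T_0)_+-\E(t-T)_+,\qquad t\ge0.
\]
Since the means agree, Taylor's formula and Fubini's theorem give
\begin{equation}\label{eq:taylor}
\E f(T_0)-\E f(T)=\int_0^\infty f''(t)\Delta(t)\,\dd t
\end{equation}
for each of the functions $f$ used below.

\begin{lemma}\label{lm:cx}
We have
\begin{equation}\label{eq:Delta}
0\le\Delta(t)\le\frac{x_3}{\sigma^2+x_3}\cdot\frac{t^2}{\sigma^2}\le\frac{t^2}{2\sigma^2},
\end{equation}
and
\begin{equation}\label{eq:mom}
\int_0^\infty\!\Delta=\frac{q_2}{12},\qquad\int_0^\infty\! t\Delta(t)\,\dd t=\frac{\sigma^2q_2}8-\frac{q_3}{24},\qquad\int_0^\infty\frac{\Delta(t)}t\,\dd t\le0.115\,\sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $H(t)=\E(t-T)_+$ and $N(t)=\E\min\{t^{-1},|Y|^{-2}\}$. Conditioning on $Y$ shows that
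\[
H'(t)=tN(t),\qquad 2H(t)=tH'(t)+\E(t-|Y|^2)_+.
\]
Apply Lemma \ref{lm:id} to the weights $\sqrt t,a_3,\dots,a_n$, and let $\Sigma(t)\ge0$ be the sum of the terms $d_j$ belonging to $a_3,\dots,a_n$. We get
\[
(t+\sigma^2)N+\E(1-|Y|^2/t)_++\Sigma=2,\qquad\Sigma\le x_3N.
\]
In particular $\sigma^2\Sigma/x_3+\Sigma\le2$. Multiplying the identity by $t$ gives $\sigma^2H'+2H=2t-t\Sigma$. The function $\E(t-T_0)_+$ solves the same equation with $\Sigma=0$. Hence
\[
0\le\sigma^2\Delta'+2\Delta=t\Sigma\le\frac{2x_3t}{\sigma^2+x_3},\qquad\Delta(0)=0.
\]
The first inequality gives $\Delta\ge0$. Dropping $2\Delta$ and integrating then gives the rest of \eqref{eq:Delta}, as $x_3\le\sigma^2$.

For \eqref{eq:mom}, use \eqref{eq:taylor} with $f=t^2$, $t^3$ and $t\log t$. Direct expansion gives $\E|Y|^4=\frac32\sigma^4-\frac12q_2$ and $\E|Y|^6=3\sigma^6-3\sigma^2q_2+q_3$, which yield the two identities. By Jensen's inequality, $\E T\log T\ge\frac{\sigma^2}2\log\sigma^2-\frac{\sigma^2}4$. So the last integral is at most $\frac{\sigma^2}2(\frac32-\gamma-\log2)$, where $\gamma$ is Euler's constant.
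\end{proof}

\subsection{The function $\cD$}

Let $h(z)=e^{-z}I_2(z)$ and $k(z)=e^{-z}(I_0(z)+I_1(z))$. The Bessel recurrences give $k'=-e^{-z}I_1/z$ and $\big((z+2)k\big)'=h$. Since $1/m=1+2/\lambda$, it follows that
\begin{equation}\label{eq:closed}
\cD(m)=\frac{2k(\lambda)}m-\frac4\lambda=2-\frac1m\int_0^\lambda e^{-z}\frac{2I_1(z)}z\,\dd z .
\end{equation}
This gives the following values, truncated to five decimals; also $h(8)=0.10989\ldots$
\[
\begin{array}{c|cccccc}
m&1/2&3/5&2/3&3/4&4/5&m_*\\
\lambda&2&3&4&6&8&12.810\ldots\\\hline
\cD&0.09511&0.13275&0.15725&0.18322&0.19393&0.19810
\end{array}
\]

\begin{lemma}\label{lm:D}
\begin{enumerate}[(a)]
\item The function $h(z)/z^2$ decreases, and $\cD\ge\frac{\lambda^2}{12}e^{-3\lambda/4}$.
\item The function $\sqrt\lambda\,\cD$ increases to $\sqrt{8/\pi}$ as $m\to1$.
\item $\cD$ increases on $[0,\frac45]$, and $\cD<\frac14$ everywhere.
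\item On $[\frac45,m_*]$ we have $\cD\ge0.1939$ and $(\cD-\frac\kappa2m^2)'\le-0.18$.
\item The ratio $\cD(m)/\delta_m$ strictly increases on $[\frac45,1)$.
\item On $[\frac12,\frac35]$, $[\frac35,\frac23]$, $[\frac23,\frac34]$ and $[\frac34,\frac45]$, respectively, $\cD(m)$ is at least
\begin{align*}
&0.0951+0.31(m-\tfrac12),&&0.1327+0.32(m-\tfrac35),\\
&0.1572+0.26(m-\tfrac23),&&0.1832+0.19(m-\tfrac34).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Poisson's integral for $I_2$ reads
\[
h(z)=\frac{z^2}{3\pi}\int_0^2e^{-zs}\big(s(2-s)\big)^{3/2}\dd s=\frac1{3\pi\sqrt z}\int_0^{2z}e^{-s}\big(s(2-s/z)\big)^{3/2}\dd s.
\]
So $h/z^2$ decreases, $\frac{z^2}8e^{-z}\le h\le\frac{z^2}8$, and $\sqrt z\,h$ increases to $1/\sqrt{2\pi}$ with positive derivative. Since $\cD=2\int_0^1h(\lambda s)\,\dd s$, we obtain (b), and (a) follows from Jensen's inequality.

Next we show that $\log\cD$ is concave in $\log\lambda$. The function $w=zh'/h$ satisfies $w>-\frac12$, $w'(0)=-1$ and, by Bessel's equation, $zw'=4-w^2-2zw-z$. At a first zero of $w'$ we would have $w''\ge0$, whereas the equation gives $zw''=-2w-1<0$. Hence $w$ decreases. Therefore $h(\lambda s)/h(\lambda)$ increases in $\lambda$ for $s<1$, and
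\[
\eta(\lambda)=\frac{\dd\log\cD}{\dd\log\lambda}=\frac{\lambda h(\lambda)}{\int_0^\lambda h}-1
\]
decreases, as claimed.

The listed values give $0<\eta(8)<0.134$. So $\cD$ increases for $\lambda\le8$, and $\cD\le0.194(\lambda/8)^{0.134}$ for $\lambda\ge8$. Using this for $\lambda\le41$ and (b) for $\lambda\ge41$ proves (c). On $[\frac45,m_*]$, the same bound and concavity give $0.1939\le\cD\le0.207$. Thus $\cD'=\eta\cD/(m(1-m))\le0.238$, while $\kappa m\ge0.423$. This proves (d).

For (e), note that $\dd\log\delta_m/\dd\log\lambda=-\frac14\sqrt m(1+\sqrt m)<-\frac m2$. It therefore suffices to have $\eta\ge-\frac m2$, that is, $(1+\eta)^{-1}\le2-\frac4{\lambda+4}$. For $\lambda\ge8$ we have $\sqrt\lambda\,h(\lambda)>\frac1{24}$, and so
\[
\int_0^\lambda h\le\frac1{24}+2(\sqrt\lambda-1)\sqrt\lambda\,h(\lambda)\le\Big(2-\frac1{\sqrt\lambda}\Big)\lambda h(\lambda).
\]
This is enough, because $\lambda+4\ge4\sqrt\lambda$.

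Finally, on each interval in (f), with left endpoint $m_0$, concavity gives $\cD(m)\ge\cD(m_0)(\lambda/\lambda(m_0))^p$ with $p=0.822$, $0.588$, $0.376$ and $0.197$, respectively. The right-hand side is convex in $m\ge\frac12$, so it lies above its tangent at $m_0$.
\end{proof}

\subsection{The basic inequality}

The variable $V=|a_1\xi_1+a_2\xi_2|^2$ has the law of $m(1+c\zeta)$, where $\zeta$ has density $\frac2\pi\sqrt{1-s^2}$ on $[-1,1]$. Let $g(t)=\E V^{-1}\1_{\{V>t\}}$. By \eqref{eq:newton} and \eqref{eq:taylor},
\begin{equation}\label{eq:A}
A=\E\min\{V^{-1},|Y|^{-2}\}=\E g(T)=A^\circ-\int_0^\infty g''\Delta,\qquad A^\circ=\E g(T_0).
\end{equation}
Differentiating twice, we find
\begin{equation}\label{eq:g}
g''(mz)=\frac2{\pi m^3c^2}\cdot\frac{z-y^2}{z^2\sqrt{z(2-z)-y^2}},\qquad|z-1|<c,
\end{equation}
and $g''=0$ elsewhere. Since $z(2-z)-y^2\le c^2z(2-z)$, for $y^2\le z<1+c$ we have
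\begin{equation}\label{eq:glow}
g''(mz)\ge\frac2{\pi m^3c^3}\Big(1-\frac{y^2}z\Big)G(z),\qquad G(z)=z^{-3/2}(2-z)^{-1/2}.
\end{equation}
Define
\begin{gather*}
v=\lambda(1-c),\qquad r=\frac{x_1-x_2}{\sigma^2},\qquad\Theta=\max\{e^{-3v/8},e^{-r^2/10}\},\\
\psi(y)=\frac{2y}{c(1+c)(2+c)},\qquad L=\min\Big\{\frac{\psi(y)}\pi,\ \frac{x_1^2-x_2^2}{6\pi x_1(1-x_1)}\Big\}.
\end{gather*}
Note that $\psi$ is increasing.

\begin{lemma}\label{lm:basic}
We have
\begin{equation}\label{eq:gain}
2-A^\circ\ge\cD(m)+\frac{y^2}{\sigma^2}\Theta\,\cD(m),
\end{equation}
with equality if $y=0$, and
\begin{equation}\label{eq:basic}
2-A\ge\cD(m)+\frac{y^2}{\sigma^2}\big(\Theta\,\cD(m)-L\big)+\int_0^\infty(g'')_+\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $I(z)=2I_1(z)/z=\E e^{-z\zeta}$, so that $I'(z)=2I_2(z)/z$. Then
\[
A^\circ=\E\frac{1-e^{-2V/\sigma^2}}V=\int_0^{2/\sigma^2}\E e^{-sV}\dd s=\frac1m\int_0^\lambda e^{-z}I(cz)\,\dd z.
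\]
By \eqref{eq:closed},
\begin{equation}\label{eq:diff}
2-A^\circ-\cD(m)=\frac2m\int_c^1\int_0^\lambda e^{-z}I_2(bz)\,\dd z\,\frac{\dd b}b.
\end{equation}
For $0<b\le1$,
\[
I_2(bz)\ge b^2I_2(z)\max\big\{e^{-(1-b)z},e^{-(1-b^2)z^2/12}\big\}.
\]
The first bound is Lemma \ref{lm:D}(a). The second follows from the product formula $I_2(z)=\frac{z^2}8\prod_i(1+\alpha_iz^2)$, in which $\alpha_i>0$ and $\sum\alpha_i=\frac1{12}$.

As $h/z^2$ decreases, the means of $z$ and $z^2$ with respect to the weight $h$ on $[0,\lambda]$ are at most $\frac34\lambda$ and $\frac35\lambda^2$. By Jensen's inequality, \eqref{eq:diff} is at least
\[
\frac{\lambda\cD(m)}m\int_c^1b\max\big\{e^{-3(1-b)\lambda/4},e^{-(1-b^2)\lambda^2/20}\big\}\dd b.
\]
The weight $b$ on $[c,1]$ has mass $y^2/2$. With respect to it, the means of $1-b$ and $1-b^2$ are at most $(1-c)/2$ and $y^2/2$. Since $y\lambda=2r$, Jensen's inequality now gives \eqref{eq:gain}.

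It remains to bound $\int(g'')_-\Delta$. Substituting $z=1-c\cos\alpha$ in \eqref{eq:g}, and using the Cusa--Huygens inequality $\omega\ge3y/(2+c)$, we get
\[
\int_0^\infty t^2(g'')_-\,\dd t=\frac2{\pi c}\int_0^\omega(\cos\alpha-c)\,\dd\alpha=\frac2\pi(\tan\omega-\omega)\le\frac2\pi y^2\psi(y).
\]
In \eqref{eq:Delta} we have $\frac{x_3}{\sigma^2+x_3}\le\min\{\frac12,\frac{x_2}{1-x_1}\}$. Also, since $(1+c)(2+c)\ge6c$,
\[
2x_2\psi(y)=\frac{mc^2}{1+y}\psi(y)\le\frac{my}{3(1+y)}=\frac{x_1^2-x_2^2}{6x_1}.
\]
Thus $\int(g'')_-\Delta\le y^2L/\sigma^2$, and \eqref{eq:basic} follows from \eqref{eq:A}.
\end{proof}

\subsection{Fourier tails}

Let $\phi(u)=2J_1(\sqrt{8u})/\sqrt{8u}=1-u+\frac{u^2}3-\frac{u^3}{18}+\frac{u^4}{180}-\cdots$. After a change of variables, formula (5) of \cite{OP} reads
\begin{equation}\label{eq:fourier}
A=2\int_0^\infty\prod_j\phi(x_ju)\,\dd u .
\end{equation}
We have $|\phi|\le1$ and $|\phi'|\le1$. The first two zeros of $\phi$ are $u_0=1.8352\ldots$ and $u_1=6.152\ldots$ The alternating series shows that
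\begin{equation}\label{eq:head}
(1-u)_+\le\phi(u)\le(1-u/3)^3\le e^{-u-u^2/6},\qquad0\le u\le u_0.
\end{equation}
The local maxima of $|\phi|$ decrease, and $(J_0^2+J_1^2)'=-2J_1^2/t$. Hence
\begin{equation}\label{eq:tail}
\sup_{u\ge u_0}|\phi(u)|\le0.1323,\qquad2\int_{u_0}^\infty\phi^2=J_0(\sqrt{8u_0})^2\le0.1623.
\end{equation}

\begin{lemma}\label{lm:tail}
Let $p>0$, $\nu=\sum_{j\ge i}x_j$ and $s=p\nu/x_i$. If $s\ge6$, then
\[
\int_{u_0/x_i}^\infty\prod_{j\ge i}|\phi(x_ju)|^p\,\dd u\le\frac{1.66\cdot10^{-4}}{p\nu}\,e^{-1.8(s-6)}.
\]
\end{lemma}

\begin{proof}
By the AM--GM inequality, the product is at most $\sum_{j\ge i}\frac{x_j}\nu|\phi(x_ju)|^{s_j}$, where $s_j=p\nu/x_j\ge s$. Using \eqref{eq:head} for $u\le u_0/x_j$ and \eqref{eq:tail} afterwards,
\[
p\nu\int_{u_0/x_i}^\infty|\phi(x_ju)|^{s_j}\dd u\le e^{-u_0s}+\tfrac12\cdot0.1623\,s_j\,0.1323^{s_j-2}.
\]
For $s=s_j=6$ this is less than $1.66\cdot10^{-4}$. Both terms have logarithmic derivative below $-1.8$ on $[6,\infty)$.
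\end{proof}

\section{Proofs of Theorems \ref{thm:const} and \ref{thm:prof}}

We begin with \eqref{eq:low}. Lemma \ref{lm:id} gives $2-A=\sum d_j\le x_1A$, that is, $A\ge2/(1+a_1^2)$. Moreover,
\[
\frac2{1+a_1^2}-(2-a_1)=\frac{a_1(1-a_1)^2}{1+a_1^2}\ge0,\qquad2-a_1=1+\tfrac12|a-e_1|^2.
\]
For the main diagonal, $A\le2$ and $|a-e_1|^2=2-2/\sqrt n$. So the constant $\frac12$ is optimal.

We turn to the upper bounds. Lemmas \ref{lm:near} and \ref{lm:far} give Theorem \ref{thm:prof}. The three lemmas after them supply the term $\sum a_j^4$ in Theorem \ref{thm:const}.

\subsection{The two largest weights carry most of the mass}

\begin{lemma}\label{lm:near}
If $m\ge\frac45$ and $x_1\le0.58$, then $2-A\ge\cD(R)$. If in addition $m\ge m_*$, then $2-A\ge\kappa\delta_R$.
\end{lemma}

\begin{proof}
Here $y=2x_1/m-1\le0.45$, so $\theta=\tan(\omega/2)=y/(1+c)<\frac14$. In terms of $\theta$,
\[
m=R(1+\theta^2),\qquad x_1=\frac{R(1+\theta)^2}2,\qquad v=\frac{4R\theta^2}{\sigma^2},\qquad\frac{\lambda(m)}{\lambda(R)}=1+\frac{\theta^2}{\sigma^2}.
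\]

\emph{Case 1: $v\le1$.} Since $\lambda\ge8$, we have $c\ge\frac78$ and $y^2\le2(1-c)\le2/\lambda$. Hence $L\le0.191/\sqrt\lambda$. By Lemma \ref{lm:D}(b), $\cD(m)\ge0.548/\sqrt\lambda$, so $L\le0.35\,\cD(m)$. Also $\Theta\ge e^{-3/8}>0.687$. Now \eqref{eq:basic} and $\theta\le y$ give
\[
2-A\ge\cD(m)\Big(1+\frac{y^2}{3\sigma^2}\Big)\ge\cD(m)\sqrt{\frac{\lambda(m)}{\lambda(R)}},
\]
where we used the sharper bound $\theta^2\le y^2/3$ in the last step. This is at least $\cD(R)$, by Lemma \ref{lm:D}(b). Since $\lambda(m)\delta_m^2=4m/(1+\sqrt m)$ increases, it is also at least $\cD(m)\delta_R/\delta_m$. For $m\ge m_*$, the latter is at least $\kappa\delta_R$, by Lemma \ref{lm:D}(e).

\emph{Case 2: $v\ge1$.} Then $1-R=R\theta^2+\sigma^2\le5R\theta^2$, so
\[
2-A\ge2-\frac1{x_1}\ge2-\frac{2(1+5\theta^2)}{(1+\theta)^2}=\frac{4\theta(1-2\theta)}{(1+\theta)^2}.
\]
For $\theta\le0.1$ this is at least $2.64\,\theta$, whereas Lemma \ref{lm:D}(b) gives $\cD(R)\le\sqrt{20/\pi}\,\theta\le2.53\,\theta$. For $0.1\le\theta\le\frac14$ it is at least $\frac14>\cD(R)$. In both ranges it is at least $1.28\,\theta$, whereas $\delta_R^2\le(1-R)/R\le5\theta^2$ gives $\kappa\delta_R\le1.19\,\theta$.
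\end{proof}

\subsection{The two largest weights carry at most $\frac45$ of the mass}

\begin{lemma}\label{lm:far}
If $m\le\frac45$ and $x_1\le\frac59$, then $2-A\ge\cD(m)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $m\ge\frac14$.} By \eqref{eq:basic}, it suffices to check that $\Theta\cD(m)\ge L$. We use $L\le\frac{x_1}{6\pi(1-x_1)}$. If $m\ge\frac12$, then $r\le(\frac{10}9-m)/(1-m)\le\frac{14}9$, and
\[
\Theta\cD(m)\ge0.785\cdot0.095>\frac5{24\pi}\ge L.
\]
If $m\le\frac12$, then $r\le1$ and $L\le\frac\lambda{12\pi}$. By Lemma \ref{lm:D}(a), it is enough that $\lambda e^{-3\lambda/4}\ge e^{0.1}/\pi$ for $\frac23\le\lambda\le2$. The left-hand side is log-concave and exceeds $0.4$ at both endpoints, so this holds.

\emph{Case 2: $m\le\frac14$.} Put $w(u)=\phi(x_1u)\phi(x_2u)$ and $P(u)=\prod_{j\ge3}\phi(x_ju)$. Splitting $Y$ into more and more equal summands in \eqref{eq:A} and \eqref{eq:fourier} shows that $A^\circ=2\int_0^\infty we^{-\sigma^2u}\dd u$. On $[0,u_0/x_3]$ we have $0\le P\le e^{-\sigma^2u-x_3^2u^2/6}$. Therefore
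\[
\frac{A-A^\circ}2\le\int_0^\infty w_-e^{-\sigma^2u}\dd u-\int_0^2w\,(e^{-\sigma^2u}-P)\,\dd u+\int_{u_0/x_3}^\infty|P|\,\dd u.
\]
On $[0,2]$ we have $w\ge1-mu\ge\frac12$ and $e^{-\sigma^2u}-P\ge\frac17x_3^2u^2e^{-u}$. So the second integral is at least $0.04x_3^2$. Apply Lemma \ref{lm:tail} with $p=1$ and $s=\sigma^2/x_3\ge6$. Since $e^{-1.8(s-6)}\le36/s^2$, the third integral is at most $0.006x_3^2/\sigma^6\le0.015x_3^2$.

Next, $w_-$ vanishes for $\sigma^2u\le5.5$, because $\sigma^2u_0/x_1\ge3u_0>5.5$. Moreover,
\[
w_-\le\tfrac14\big(\phi(x_1u)-\phi(x_2u)\big)^2\le\tfrac14(x_1-x_2)^2u^2.
\]
Consequently,
\[
A-A^\circ\le\frac{(x_1-x_2)^2}{2\sigma^6}\int_{5.5}^\infty s^2e^{-s}\dd s\le0.09\,\frac{(x_1-x_2)^2}{\sigma^6}.
\]
On the other hand, $\lambda\le\frac23$ and $r\le\frac13$. By \eqref{eq:gain} and Lemma \ref{lm:D}(a),
\[
2-A^\circ-\cD(m)\ge\frac{(x_1-x_2)^2}{3\sigma^6}e^{-1/2-1/90}\ge0.19\,\frac{(x_1-x_2)^2}{\sigma^6}.\qedhere
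\]
\end{proof}

\subsection{The second weight is small}

\begin{lemma}\label{lm:flat}
If $x_1\le0.58$ and $x_1+3x_2\le1$, then $2-A\ge0.53q$.
\end{lemma}

\begin{proof}
We split \eqref{eq:fourier} at $u_0/x_1$ and $u_0/x_2$.

On the first interval, the function $x\mapsto x^{-1}\log(1-xu/3)$ is concave. So \eqref{eq:head} and Jensen's inequality with weights $x_j$ bound the product by $(1-qu/3)^{3/q}$. This interval contributes at most $6/(3+q)$.

On the second interval, the factors with $j\ge2$ lie in $[0,e^{-x_ju}]$, and the first factor is nonpositive until $u_1/x_1$. The contribution is thus at most
\[
\frac{0.2646}{1-x_1}e^{-6.15(1-x_1)/x_1}\le0.065x_1^4\le0.065q^2.
\]
Here the ratio of the left-hand side to $x_1^4$ increases, so it suffices to check $x_1=0.58$.

For the third interval, let $\mu=(1-x_1)/x_2\ge3$. Then $\frac1{\mu+1}\le x_1\le\frac\mu{\mu+1}$, so $x_1(1-x_1)\ge\mu/(\mu+1)^2$. Also $1=x_1+\mu x_2\le\frac{\mu+1}2m$, so $q\ge2/(\mu+1)^2$. By the Cauchy--Schwarz inequality, \eqref{eq:tail} and Lemma \ref{lm:tail} with $p=2$, the contribution is at most
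\[
\sqrt{\frac{0.1623\cdot1.66\cdot10^{-4}}{x_1(1-x_1)}}\,e^{-1.8(\mu-3)}\le\frac{0.192}{(\mu+1)^2}\le\min\{0.012,\ 0.096q\}.
\]
In the first step we used that $(\mu+1)^3\mu^{-1/2}e^{-1.8\mu}$ decreases. Altogether,
\[
2-A-0.53q\ge\frac{2q}{3+q}-0.53q-0.065q^2-\min\{0.012,\ 0.096q\}.
\]
We have $q\le x_1^2+\frac13(1-x_1)^2<0.4$. The right-hand side is concave on $[0,\frac18]$ and on $[\frac18,0.4]$, and is nonnegative at $0$, $\frac18$ and $0.4$.
\end{proof}

\subsection{The intermediate range}

Put
\[
B=\Theta\,\cD(m)-L-0.265m^2\sigma^2.
\]
For any constant $K\le0.53$, inequality \eqref{eq:basic} gives
\begin{equation}\label{eq:q}
2-A-Kq\ge\cD(m)-\frac K2m^2+\frac{y^2}{\sigma^2}B+\int_0^\infty(g'')_+\Delta-Kq_2.
\end{equation}

\begin{lemma}\label{lm:mid}
If $x_1\le0.58$, $x_1+3x_2>1$ and $m\le\frac45$, then $2-A\ge0.53q$.
\end{lemma}

\begin{proof}
The assumptions give $m>\frac12$, $x_1<\frac{3m-1}2$ and $y<2-\frac1m$, as well as
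\[
r\le\frac{\min\{2m-1,\ 1.16-m\}}{1-m},\qquad L\le\frac1{6\pi}\Big(\frac{x_1}{1-x_1}-\frac{1-x_1}{9x_1}\Big).
\]
Let $s(m)$ be the linear minorant from Lemma \ref{lm:D}(f) minus $0.265m^2$. It is concave on each of the four intervals. We obtain the following bounds.
\[
\begin{array}{c|c|c|c|c}
\text{range of }m&s\text{ at the endpoints}\ge&r\le&\Theta\cD\ge&L\le\\\hline
{[1/2,3/5]}&0.0288,\ 0.0306&0.5&0.092&0.027\\
{[3/5,2/3]}&0.0372,\ 0.0362&1&0.120&0.048\\
{[2/3,3/4]}&0.0394,\ 0.0297&1.64&0.120&0.069\\
{[3/4,4/5]}&0.0341,\ 0.0230&1.8&0.132&0.069
\end{array}
\]
Throughout, $0.265m^2\sigma^2\le0.0393$. We use \eqref{eq:q} with $K=0.53$.

\emph{Case 1: $y\ge\frac13$.} Then $m>\frac35$ and $q_2\le x_2\sigma^2\le m\sigma^2/3$. Dropping the integral, it suffices to have
\[
s(m)-\frac{0.53}3m\sigma^2+\frac B{9\sigma^2}\ge0\qquad\text{and}\qquad B\ge0.
\]
The sum of the first two terms is concave on each interval. On the last three intervals it is at least $-0.0053$, $-0.0035$ and $-0.0053$, respectively. By the table, the third term is at least $0.009$, $0.0038$ and $0.010$.

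\emph{Case 2: $y\le\frac13$.} Now $L\le\psi(\frac13)/\pi<0.04$, so the table gives $B\ge0.025$. We claim that
\begin{equation}\label{eq:line}
g''(mz)\ge\frac2{\pi m^3}(2-z),\qquad\tfrac43y^2\le z<1+c.
\end{equation}
By \eqref{eq:glow}, we need $1-y^2/z\ge c^3(z(2-z))^{3/2}$. For $z\ge0.8$, this follows from $1-\frac54y^2\ge c^3$. For $\frac43y^2\le z\le0.8$, it follows from
\[
1-\frac{y^2}z-c^2z(2-z)=\frac{1-z}z\big(c^2z(1-z)-y^2\big)\ge0,
\]
where the concave factor in brackets is nonnegative at both endpoints because $y^2\le\frac19$.

By \eqref{eq:line}, for all $t>0$,
\[
(g'')_+(t)\ge\frac2{\pi m^4}(m+mc-t)-\frac4{\pi m^3}\1_{\{t<4my^2/3\}}.
\]
Lemma \ref{lm:cx} then yields
\[
\int_0^\infty(g'')_+\Delta\ge\frac{(3.5m-1.5)q_2+q_3/2}{6\pi m^4}-\frac{(1-c)q_2}{6\pi m^3}-\frac{128y^6}{81\pi\sigma^2}.
\]
We have $1-c\le0.515y^2$, $q_2\le m\sigma^2/2$ and $\sigma^2\le m$. So the two subtracted terms total at most $(0.0137+0.0063)y^2/\sigma^2$, which is absorbed by the term containing $B$.

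Put $x=q_2/\sigma^2\le\min\{m/2,\sigma^2\}$. By the Cauchy--Schwarz inequality, $q_3\ge xq_2$. It remains to show that
\[
s(m)\ge\sigma^2x\Big(0.53-\frac{3.5m-1.5+x/2}{6\pi m^4}\Big).
\]
The right-hand side increases in $x\le m/2$, since $(4m-1.5)/(6\pi m^4)<0.43$. For $m\le\frac23$, take $x=m/2$. The fraction is then a unimodal function of $m$, at least $0.307$ on the first interval and $0.268$ on the second. So the right-hand side is at most $0.0279$ and $0.0315$, respectively, which suffices. For $m\ge\frac23$, take $x=\sigma^2$. The fraction is at least $0.18$, so the right-hand side is at most $0.35\sigma^4$. This convex function lies below $s$ at the endpoints of the last two intervals, hence throughout them.
\end{proof}

\subsection{Near the critical value $m_*$}

\begin{lemma}\label{lm:crit}
If $x_1\le0.58$ and $\frac45\le m\le m_*$, then $2-A\ge\kappa q$.
\end{lemma}

\begin{proof}
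We have $y\le1.16/m-1\le0.45$. Hence $L\le0.059$, $c\ge0.893$ and
\[
v=\frac{\lambda y^2}{1+c}\le\frac{2(1.16-m)^2}{1.893\,m(1-m)}\le0.86,
\]
where the last bound follows from convexity in $m$. By Lemma \ref{lm:D}(d), $\Theta\cD(m)\ge0.14$, and so $B\ge0.14-0.059-0.034=0.047$.

The function $G$ from \eqref{eq:glow} is convex on $(0,2)$. Let $\ell(t)$ be the tangent to $\frac2{\pi m^3}G(t/m)$ at $t_0=\frac32\sigma^2$, and put
\[
\beta=\beta(m)=\frac{\ell(t_0)}{12}=\frac{1}{6\pi m\,t_0^{3/2}(2m-t_0)^{1/2}}.
\]
Since $1\le-zG'(z)/G(z)\le\frac32$ for $z\le1$, the line $\ell$ is decreasing, $\ell(0)\le30\beta$, and $\ell\le0$ for $t\ge2t_0$. In particular $\ell\le0$ for $t\ge m$. By \eqref{eq:glow},
\[
(g'')_+(t)\ge\ell(t)-\ell(0)\frac{my^2}t,\qquad t>0.
\]
(For $t\le my^2$ and for $t\ge m(1+c)$, the right-hand side is nonpositive.) By \eqref{eq:mom}, $\int t\Delta\le t_0\int\Delta$, and therefore
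\[
\int_0^\infty(g'')_+\Delta\ge\beta q_2-3.45\beta m\sigma^2y^2\ge\beta q_2-0.04\frac{y^2}{\sigma^2}.
\]
The last step uses $\sigma^2\le0.2$ and $2m-t_0\ge1.3$. Thus \eqref{eq:q} with $K=\kappa$ gives
\[
2-A-\kappa q\ge\cD(m)-\frac\kappa2m^2-(\kappa-\beta)q_2.
\]
The function $\cD-\frac\kappa2m^2$ vanishes at $m_*$, so it is at least $0.18(m_*-m)$, by Lemma \ref{lm:D}(d). Next, $\beta(m_*)=0.544\ldots>\kappa$, and $m\sqrt{2m-t_0}$ increases with $m$. Hence
\[
\beta\ge\kappa\Big(\frac{1-m_*}{\sigma^2}\Big)^{3/2}\ge\kappa\Big(1-\frac32\cdot\frac{m_*-m}{\sigma^2}\Big).
\]
Since $q_2\le\sigma^4$, we conclude that $(\kappa-\beta)q_2\le\frac32\kappa\sigma^2(m_*-m)\le0.16(m_*-m)$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem \ref{thm:prof}]
Suppose $m\le\frac45$. Then $\cD(R)\le\cD(m)<\frac15$, by Lemma \ref{lm:D}(c). If $x_1\le\frac59$, apply Lemma \ref{lm:far}; otherwise $2-A\ge2-1/x_1>\frac15$. Suppose $m\ge\frac45$. If $x_1\le0.58$, apply Lemma \ref{lm:near}; otherwise $2-A>\frac14>\cD(R)$. This proves \eqref{eq:prof}.

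For $0<m<1$ and large $n$, the vector \eqref{eq:extr} has nonincreasing coordinates, $y=0$ and $|a-a^*|=\delta_m$. For it, $A^\circ=2-\cD(m)$ and $g''\ge0$. By \eqref{eq:A} and \eqref{eq:Delta},
\begin{equation}\label{eq:sharp}
0\le2-\cD(m)-A\le\frac{x_3}{\sigma^4}\int_0^\infty t^2g''(t)\,\dd t=\frac{2x_3}{\sigma^4}\longrightarrow0.
\end{equation}
This identifies the supremum for $0<\delta<\sqrt2$. For $\delta=0$ it is $A_n(a^*)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
It remains to treat \eqref{eq:up}. If $x_1\ge0.58$, then
\[
2-A\ge2-\frac1{x_1}\ge0.53\big(x_1^2+(1-x_1)^2\big)\ge\kappa q.
\]
The middle inequality compares a concave function with a convex one, and it holds at $0.58$ and at $1$. Now let $x_1\le0.58$. For $m\le\frac45$, Lemmas \ref{lm:flat} and \ref{lm:mid} give $2-A\ge\kappa q$. For $\frac45\le m\le m_*$, Lemma \ref{lm:crit} gives the same. For $m\ge m_*$, Lemma \ref{lm:near} gives $2-A\ge\kappa|a-a^*|$.

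Finally, suppose that $2-A\ge\min\{\kappa_1|a-a^*|,\kappa_2q\}$ holds in all dimensions. Testing on \eqref{eq:extr} and using \eqref{eq:sharp}, we get
\[
\cD(m)\ge\min\{\kappa_1\delta_m,\ \kappa_2m^2/2\},\qquad0<m<1.
\]
Recall that $\cD(m_*)=\kappa\delta_{m_*}=\kappa m_*^2/2$. If $\kappa_1>\kappa$ and $\kappa_2\ge\kappa$, the inequality fails for $m$ slightly above $m_*$, by Lemma \ref{lm:D}(d). If $\kappa_1\ge\kappa$ and $\kappa_2>\kappa$, it fails for $m$ slightly below $m_*$, by Lemma \ref{lm:D}(e).
\end{proof}

\end{document}
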